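\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cex}{Counterexample}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Regularity of Fourier integral operators]{A short proof of the regularity of Fourier integral operators on weighted and unweighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the global $L^p$ and weighted $L^p$ theorems of Dos Santos Ferreira and Staubach for Fourier integral operators, endpoint cases included. A single integration by parts lemma replaces both the angular decomposition and the stationary phase estimates. The sharp $L^2$ theorem is deduced from the case of constant amplitude by the Cauchy--Schwarz inequality, without the Cotlar--Stein lemma. The weighted theorem follows from a pointwise bound by a maximal function.
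\end{abstract}
\maketitle

\section*{Introduction and main results}

We consider Fourier integral operators
\begin{equation}\label{FIO}
Tf(x)=(2\pi)^{-n}\int_{\R^n}e^{i\varphi(x,\xi)}a(x,\xi)\widehat f(\xi)\dd\xi,\qquad f\in\mathscr S(\R^n),
\end{equation}
whose phase $\varphi$ is real and positively homogeneous of degree one in $\xi$. Their local $L^2$ theory goes back to Eskin \cite{Esk} and H\"ormander \cite{H}, and their local $L^p$ theory was settled by Seeger, Sogge and Stein \cite{SSS}. Global $L^2$ estimates were obtained by Asada and Fujiwara \cite{AF} and by Ruzhansky and Sugimoto \cite{RS}. Dos Santos Ferreira and Staubach \cite{DS} then proved global $L^p$ estimates for all the classes $S^m_{\varrho,\delta}$ and for rough amplitudes, as well as estimates with Muckenhoupt weights.

For $1<p<\infty$, the range of orders has since been enlarged by Castro, Israelsson and Staubach \cite{CIS} and by Zhu and Li \cite{ZL}, among others. These papers use Hardy spaces and the angular decomposition of \cite{SSS}, and they quote the $L^2$ theorem of \cite{DS}, whose proof rests on the Cotlar--Stein lemma. We do not pursue those improvements. Our aim is to prove the main $L^p$ theorems of \cite{DS} from scratch and by simpler means. We keep the letters they carry there. The symbol and phase classes are defined in Section \ref{defs}.

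\subsection*{A. Global $L^p$ boundedness for smooth amplitudes}
{\itshape Let $a\in S^m_{\varrho,\delta}$ with $\varrho,\delta\in[0,1]$, let $\varphi\in\Phi^2$ be strongly non-degenerate, and put $\lambda=\min(0,n(\varrho-\delta))$. If $n=1$, assume $1<p<\infty$. Then $\|Tf\|_p\le C\|f\|_p$ in each of the following cases:
\begin{enumerate}
\item[(a)] $1\le p\le2$ and $m<n(\varrho-1)(\frac2p-1)+(n-1)(\frac12-\frac1p)+\lambda(1-\frac1p)$;
\item[(b)] $2\le p\le\infty$ and $m<n(\varrho-1)(\frac12-\frac1p)+(n-1)(\frac1p-\frac12)+\frac\lambda p$;
\item[(c)] $p=2$, $\delta<1$ and $m=\frac\lambda2$.
\end{enumerate}}

\subsection*{B. Global $L^p$ boundedness for rough amplitudes}
{\itshape Let $a\in L^\infty S^m_\varrho$ with $\varrho\in[0,1]$, and let $\varphi\in\Phi^2$ be strongly non-degenerate. If $n=1$, assume $1<p<\infty$. Then $\|Tf\|_p\le C\|f\|_p$ whenever $1\le p\le\infty$ and
\[
m<\frac{n(\varrho-1)}{\min(p,2)}-(n-1)\Big|\frac1p-\frac12\Big|.
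\]}

The proviso for $n=1$ does not appear in \cite{DS}, but it is necessary. Counterexample \ref{cex1} shows that both statements are false for $n=1$ and $p\in\{1,\infty\}$.

\subsection*{D. Weighted $L^p$ boundedness}
{\itshape Let $a\in L^\infty S^m_\varrho$ with $\varrho\in[0,1]$ and $m=-\frac{n+1}2\varrho+n(\varrho-1)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $a$ has compact support in $x$, $\varphi$ is smooth for $\xi\ne0$, and $\partial^2_{\xi\xi}\varphi$ has rank $n-1$;
\item[(b)] $\varphi-x\cdot\xi\in L^\infty\Phi^1$, and $|\det_{n-1}\partial^2_{\xi\xi}\varphi|\ge c>0$ for $|\xi|=1$.
\end{enumerate}
Then $|Tf|\le C_qM_qf$ pointwise for every $q>1$. Consequently $T$ is bounded on $L^p_w$ for all $1<p<\infty$ and $w\in A_p$. For $\varrho=1$ the order $m$ cannot be raised.}

\medskip
In \cite{DS}, Theorem D also assumes a non-degeneracy condition in the mixed variables, which we do not need. We do not discuss the local $L^2$ theorem under a corank condition, or the applications, given in that paper.

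Three observations shorten the proofs.

First, the kernel of a dyadic piece of $T$ can be estimated directly, by adding the Euler vector field to the fields along which one integrates by parts (Lemma \ref{kernel}). No angular partition of unity is needed. The majorant is an average of the plates of \cite{SSS} over a continuous family of directions, as in Smith's work \cite{Sm}. The integration by parts itself is of a standard kind; compare \cite{ABZ}.

Second, on a small box in phase space, $\varphi$ is a function of $x$ plus a function of $\xi$, up to an error with bounded derivatives. This reduces the $L^2$ estimate for a smooth amplitude to that for the amplitude $1$ (Proposition \ref{L2smooth}). One integration by parts in $x$ then sums the dyadic pieces. Fourier expansion of a symbol on boxes goes back to Coifman and Meyer \cite{CM}, and the use of Cauchy--Schwarz on two phase space transforms is Hwang's idea for pseudodifferential operators \cite{Hw}. For related estimates on oscillatory integrals, see Boulkhemair \cite{Bo} and Rousse \cite{Ro}.

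Third, at the critical order in Theorem D the dyadic kernels are uniformly bounded, while their $L^2$ norms decay geometrically. H\"older's inequality then does the work done in \cite{DS} by interpolation with change of weight and extrapolation. A similar passage to $M_q$ is made in \cite{DS} for amplitudes of order $-n$.

The $TT^*$ computation of Proposition \ref{L2rough} is the usual one, also found in \cite{DS}. Estimating the phase and the amplitude separately in the Fourier algebra, as we do for $L^\infty$, is a known device; see \cite{CNR}.

\section{Prolegomena}

\subsection{Definitions and notation}\label{defs}
The class $S^m_{\varrho,\delta}$ is defined by the bounds
\[
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{m-\varrho|\alpha|+\delta|\beta|}.
\]
For the larger class $L^\infty S^m_\varrho$ of \cite{KS}, $a$ is only measurable in $x$, and the bounds are required for $\beta=0$.

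A phase belongs to $\Phi^2$ if it is smooth for $\xi\ne0$ and
\[
|\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\le C_{\alpha\beta}|\xi|^{1-|\alpha|}\qquad\text{for }|\alpha|+|\beta|\ge2.
\]
It belongs to $L^\infty\Phi^k$ if it is measurable in $x$, smooth in $\xi\neq0$, and satisfies these bounds for $\beta=0$, $|\alpha|\ge k$. It is \emph{strongly non-degenerate} if $|\det\partial^2_{x\xi}\varphi|\ge c>0$. The symmetric matrix $\partial^2_{\xi\xi}\varphi$ annihilates $\xi$, and $\det_{n-1}$ is the determinant of its restriction to $\xi^\perp$. We write $M$ for the Hardy--Littlewood maximal operator and $M_qf=(M|f|^q)^{1/q}$. Implicit constants never depend on $f$, on the dyadic index, or on the points at which a function is evaluated.

If $\varphi\in\Phi^2$ is strongly non-degenerate, then $\partial^2_{x\xi}\varphi$ and its inverse are bounded. By Hadamard's theorem \cite{Sch}, a $C^1$ map of $\R^n$ to itself whose differential has a uniformly bounded inverse is a diffeomorphism. Applied to $x\mapsto\nabla_\xi\varphi(x,\xi)$, this gives, uniformly in $\xi\neq0$ and for $g\ge0$,
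\begin{equation}\label{bilip}
|\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(y,\xi)|\gtrsim|x-y|,\qquad
\int g(\nabla_\xi\varphi(x,\xi))\dd x\lesssim\int g .
\end{equation}
Euler's identity $\nabla_x\varphi=(\partial^2_{x\xi}\varphi)\,\xi$ also gives
\begin{equation}\label{euler}
|\nabla_x\varphi(x,\xi)|\approx|\xi|.
\end{equation}

Fix a smooth, radially non-increasing function $\chi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\psi_j(\xi)=\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$, which is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $a_0=a\chi$, and $a_j=a\psi_j$ for $j\ge1$. Then $Tf=\sum_{j\ge0}T_jf$ pointwise, where $T_j$ has the kernel
\[
K_j(x,y)=(2\pi)^{-n}\int e^{i(\varphi(x,\xi)-y\cdot\xi)}a_j(x,\xi)\dd\xi .
\]
For $j\ge1$ we always write $t=2^{j\varrho}$. Thus $1\le t\le2^j$ and
\begin{equation}\label{aj}
|\partial_\xi^\alpha a_j|\lesssim2^{jm}t^{-|\alpha|},\qquad |\xi|\approx2^j\ \text{ on }\supp a_j.
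\end{equation}

Finally, let $U_j$ be the operator with phase $\varphi$ and amplitude $\widetilde\psi(2^{-j}\xi)$, where $\widetilde\psi\in C_0^\infty(\R^n\setminus0)$ equals $1$ for $\frac14\le|\xi|\le4$. This amplitude satisfies \eqref{aj} with $m=0$ and $\varrho=1$. Lemma \ref{kernel} and Propositions \ref{L1} and \ref{L2rough} use nothing about $a_j$ except \eqref{aj}, so they also apply to $U_j$.

\subsection{Tools in proving $L^p$ boundedness}

\begin{lem}\label{ibp}
Let $X_0,\dots,X_d$ be smooth real vector fields on an open set $\Omega\subset\R^n$, with constant divergences of modulus at most $n$. Let $\Psi\in C^\infty(\Omega)$ be real, let $b\in C_0^\infty(\Omega)$, and put $W=(1+\sum_k(X_k\Psi)^2)^{1/2}$. Suppose that, for every product $X^I$ of the fields (including the empty one) and every $k$,
\[
|X^Ib|\le C_I,\qquad|X^IX_k\Psi|\le C_IW\qquad\text{on }\supp b.
\]
Then for every $N$
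\[
\Big|\int e^{i\Psi}b\dd\xi\Big|\le C\int_{\supp b}W^{-N}\dd\xi,
\]
where $C$ depends only on $n$, $d$, $N$ and the $C_I$.
\end{lem}

\begin{proof}
Say that $g$ has order $s$ if $|X^Ig|\lesssim W^s$ on $\supp b$ for all $I$. Orders add under multiplication and are preserved by the $X_k$. By hypothesis $b$ has order $0$ and $X_k\Psi$ has order $1$. So $W^2$ has order $2$, and by the chain rule $W^{-2}$ has order $-2$. The operator $W^{-2}(1-i\sum_k(X_k\Psi)X_k)$ fixes $e^{i\Psi}$, and its transpose
\[
g\mapsto W^{-2}g+i\sum_k(X_k+\dv X_k)\big(W^{-2}(X_k\Psi)g\big)
\]
lowers the order by one. Apply the transpose $N$ times to $b$.
\end{proof}

\begin{lem}\label{kernel}
Let $a\in L^\infty S^m_\varrho$ and $\varphi\in L^\infty\Phi^2$. For $j\ge1$ and every $N$,
\[
|K_j(x,y)|\lesssim2^{j(m+n)}\int_{\Sph}G_\omega\big(\nabla_\xi\varphi(x,\omega)-y\big)\dd\omega,
\]
where $G_\omega(z)=(1+t|\omega\cdot z|+t^{1/2}|z|)^{-N}$.
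\end{lem}

\begin{proof}
Apply Lemma \ref{ibp} with $\Psi=\varphi(x,\xi)-y\cdot\xi$, $b=2^{-jm}a_j(x,\cdot)$ and
\[
X_0=2^{-j}t\,\xi\cdot\nabla_\xi,\qquad X_k=t^{1/2}\partial_{\xi_k}\quad(1\le k\le n).
\]
The bounds on $X^Ib$ follow from \eqref{aj}. Since $\Psi$ and its derivatives are homogeneous, $X_0$ multiplies each of them by a bounded constant. Hence a non-empty product of the fields sends $\Psi$ to a bounded multiple of $X_0\Psi$, of some $X_k\Psi$, or of $t^{|\alpha|/2}\partial^\alpha_\xi\Psi$ with $|\alpha|\ge2$. The last quantity is $O(2^{j|\alpha|/2}2^{j(1-|\alpha|)})=O(1)$. So the hypotheses of the lemma hold.

Put $\omega=\xi/|\xi|$ and $z=\nabla_\xi\varphi(x,\omega)-y$. Then $\nabla\Psi=z$ and $\Psi=\xi\cdot z$, so that $W\approx1+t|\omega\cdot z|+t^{1/2}|z|$. It remains to integrate in polar coordinates.
\end{proof}

\subsection{The low frequency portion}

\begin{lem}\label{lowkernel}
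Let $a\in L^\infty S^m_\varrho$, and suppose that $\theta(x,\xi)=\varphi(x,\xi)-\kappa(x)\cdot\xi$ belongs to $L^\infty\Phi^1$ for some map $\kappa$. Then
\[
|K_0(x,y)|\lesssim(1+|\kappa(x)-y|)^{-n-1/2}.
\]
\end{lem}

\begin{proof}
Up to a constant, $K_0(x,y)$ is the Fourier transform in $\xi$, evaluated at $z=y-\kappa(x)$, of
\[
e^{i\theta}a\chi=a\chi+\sum_{j\le0}(e^{i\theta}-1)a\psi_j .
\]
The transform of $a\chi$ decays rapidly. By Euler's identity $|\theta|\lesssim|\xi|$, so the $j$-th term has $\xi$-derivatives of size $O(2^{j(1-|\alpha|)})$ for all $\alpha$. Its transform is therefore bounded by a constant times
\[
2^{j(n+1)}(1+2^j|z|)^{-n-1}\le2^{j/2}(1+|z|)^{-n-1/2}.
\]
Sum over $j\le0$.
\end{proof}

\begin{prop}\label{low}
Let $a\in L^\infty S^m_\varrho$, and let $\varphi\in\Phi^2$ be strongly non-degenerate. Then $T_0$ is bounded on $L^p$ for $1\le p\le\infty$ if $n\ge2$, and for $1<p<\infty$ if $n=1$.
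\end{prop}

\begin{proof}
Let $n\ge2$ and $\kappa(x)=\nabla_\xi\varphi(x,e_1)$. The sphere is connected and $\partial^2_{\xi\xi}\varphi$ is bounded on it, so $\nabla_\xi\varphi-\kappa$ is bounded. Thus Lemma \ref{lowkernel} applies. By \eqref{bilip}, both $\int|K_0|\dd x$ and $\int|K_0|\dd y$ are bounded, and Schur's test concludes.

If $n=1$, then $\varphi=\kappa_\pm(x)\xi$ for $\pm\xi>0$, where $\kappa_\pm=\partial_\xi\varphi(\cdot,\pm1)$. Hence $T_0=T_0^+P_++T_0^-P_-$, where $T_0^\pm$ has phase $\kappa_\pm(x)\xi$ and $P_\pm$ is the Fourier projection onto $\pm\xi>0$. The argument above applies to $T_0^\pm$ with $\theta=0$. The $P_\pm$ are bounded on $L^p$ for $1<p<\infty$, by M.~Riesz's theorem.
\end{proof}

\begin{cex}\label{cex1}
Let $n=1$, $\varphi=x|\xi|$ and $a=\chi(\xi)$. The phase is in $\Phi^2$ and strongly non-degenerate, and $a$ belongs to every $S^m_{\varrho,\delta}$. The kernel of $T$ is $k(x-y)+k(x+y)$, where $k$ is bounded and
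\[
k(s)=\frac1{2\pi}\int_0^\infty e^{is\xi}\chi(\xi)\dd\xi=\frac i{2\pi s}+O(s^{-2}).
\]
For large $x$, the integral of the modulus of the kernel over $0<y<x-1$ is at least $\frac1{2\pi}\log x-C$. So $T$ is not bounded on $L^\infty$. Moreover, an integration by parts gives $Tf(x)=i\widehat f(0)/(\pi x)+O(x^{-2})$, which is not integrable if $\widehat f(0)\ne0$.
\end{cex}

\section{Global boundedness of Fourier integral operators}
Throughout this section, $\varphi\in\Phi^2$ is strongly non-degenerate and $j\ge1$.

\subsection{$L^1$ boundedness}

\begin{prop}\label{L1}
If $a\in L^\infty S^m_\varrho$, then
\[
\sup_y\int|K_j|\dd x+\sup_x\int|K_j|\dd y\lesssim2^{j(m+n(1-\varrho)+\frac{n-1}2\varrho)}.
\]
In particular $\|T_j\|_{1\to1}\lesssim2^{j(m+n(1-\varrho)+\frac{n-1}2)}$.
\end{prop}

\begin{proof}
For $N>n$, rescaling along $\omega$ and along $\omega^\perp$ gives $\int G_\omega\lesssim t^{-(n+1)/2}$. Integrate the bound of Lemma \ref{kernel} in $y$, or in $x$ using \eqref{bilip}.
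\end{proof}

\subsection{$L^2$ boundedness}

\begin{prop}\label{L2rough}
If $a\in L^\infty S^m_\varrho$, then $\|T_j\|_{2\to2}\lesssim2^{j(m+\frac n2(1-\varrho))}$.
\end{prop}

\begin{proof}
The kernel of $T_jT_j^*$ is
\[
(2\pi)^{-n}\int e^{i\Psi}a_j(x,\xi)\overline{a_j(y,\xi)}\dd\xi,\qquad\Psi=\varphi(x,\xi)-\varphi(y,\xi).
\]
Use Lemma \ref{ibp} with the fields $t\partial_{\xi_k}$. By \eqref{bilip} we have $W\gtrsim1+t|x-y|$, and for $|\alpha|\ge1$
\[
t^{|\alpha|}|\partial_\xi^\alpha\Psi|\lesssim t^{|\alpha|}2^{j(1-|\alpha|)}|x-y|\le t|x-y|\lesssim W.
\]
So the kernel is $O(2^{j(2m+n)}(1+t|x-y|)^{-n-1})$. Schur's test gives $\|T_jT_j^*\|_{2\to2}\lesssim2^{j(2m+n)}t^{-n}$.
\end{proof}

In particular $\|U_j\|_{2\to2}\lesssim1$. Put $A_j=\{2^{j-2}\le|\xi|\le2^{j+2}\}$. By Plancherel's theorem and duality,
\begin{equation}\label{bessel}
\begin{split}
\int_{\R^n}\Big|\int_{A_j}e^{i\varphi(x,\xi)}F(\xi)\dd\xi\Big|^2\dd x&\lesssim\|F\|_2^2,\\
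\int_{A_j}\Big|\int_{\R^n}e^{i\varphi(x,\xi)}g(x)\dd x\Big|^2\dd\xi&\lesssim\|g\|_2^2 .
\end{split}
\end{equation}
These two inequalities already contain the estimate for smooth amplitudes.

\begin{prop}\label{L2smooth}
Let $0\le\varrho\le\delta\le1$. Suppose that $a_j$ is supported in $\R^n\times\supp\psi_j$ and that $|\partial_\xi^\alpha\partial_x^\beta a_j|\lesssim2^{j(m-\varrho|\alpha|+\delta|\beta|)}$ for all $\alpha,\beta$. Then
\[
\|T_j\|_{2\to2}\lesssim2^{j(m+\frac n2(\delta-\varrho))}.
\]
\end{prop}

\begin{proof}
Put $r=2^{-j\delta}$, so that $rt\le1$. Let $B$ be the ball $|u|<\frac18$, and choose $\vartheta\in C_0^\infty(B)$ with integral $1$. Let $F\in L^2$ and $g\in C_0^\infty$, and put $H(x,\xi)=e^{i\varphi(x,\xi)}a_j(x,\xi)F(\xi)g(x)$. We have to estimate $\iint H$. Averaging over boxes gives $\iint H=\iint J(y,\eta)\dd y\dd\eta$, where
\[
J(y,\eta)=\iint\vartheta(u)\vartheta(v)H(y+ru,\eta+tv)\dd u\dd v.
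\]
Here $J$ vanishes unless $\eta$ lies in the set $E$ of points for which $\eta+tB$ meets $\supp\psi_j$. For such points, $\eta+tB\subset A_j$.

Fix $y\in\R^n$ and $\eta\in E$, and define $D$ on $B\times B$ by
\[
\varphi(y+ru,\eta+tv)=\varphi(y,\eta+tv)+\varphi(y+ru,\eta)-\varphi(y,\eta)+D(u,v).
\]
For $|\alpha|,|\beta|\ge1$ we have
\[
|\partial_u^\beta\partial_v^\alpha D|\lesssim r^{|\beta|}t^{|\alpha|}2^{j(1-|\alpha|)}\le rt\le1.
\]
Since $D(u,0)=D(0,v)=0$, the mean value theorem shows that $D$ and its remaining derivatives are bounded too. Therefore the function
\[
\vartheta(u)\vartheta(v)e^{iD(u,v)}a_j(y+ru,\eta+tv)
\]
is supported in $B\times B$, and each of its derivatives is $O(2^{jm})$. By Fourier inversion it equals $\iint c_{y,\eta}(\mu,\nu)e^{i(\mu\cdot u+\nu\cdot v)}\dd\mu\dd\nu$, where $|c_{y,\eta}|\lesssim2^{jm}(1+|\mu|+|\nu|)^{-2n-1}$ uniformly in $y$ and $\eta$. The variables $u$ and $v$ now separate, and we get
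\begin{equation}\label{J}
|J(y,\eta)|\lesssim2^{jm}\iint\frac{|P_\nu(y,\eta)|\,|Q_\mu(y,\eta)|}{(1+|\mu|+|\nu|)^{2n+1}}\dd\mu\dd\nu,
\end{equation}
with
\begin{align*}
P_\nu(y,\eta)&=\int_Be^{i\varphi(y,\eta+tv)}e^{i\nu\cdot v}F(\eta+tv)\dd v,\\
Q_\mu(y,\eta)&=\int_Be^{i\varphi(y+ru,\eta)}e^{i\mu\cdot u}g(y+ru)\dd u.
\end{align*}
Change variables to $\xi=\eta+tv$ and $x=y+ru$. The two inequalities \eqref{bessel} give
\[
\int_{\R^n}|P_\nu|^2\dd y\lesssim t^{-2n}\int_{\eta+tB}|F|^2,\qquad
\int_E|Q_\mu|^2\dd\eta\lesssim r^{-2n}\int_{y+rB}|g|^2 .
\]
Integrating in the remaining variable, we find
\[
\|P_\nu\|_{L^2(\R^n\times E)}\lesssim t^{-n/2}\|F\|_2,\qquad\|Q_\mu\|_{L^2(\R^n\times E)}\lesssim r^{-n/2}\|g\|_2,
\]
uniformly in $\mu$ and $\nu$. Now integrate \eqref{J} over $\R^n\times E$ and apply Cauchy--Schwarz. This yields $|\iint H|\lesssim2^{jm}(rt)^{-n/2}\|F\|_2\|g\|_2$, which is the claim.
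\end{proof}

\begin{prop}\label{L2end}
Let $0\le\varrho\le\delta<1$, and let $a\in S^m_{\varrho,\delta}$ with $m=\frac n2(\varrho-\delta)$. Then $\|\sum_{j\ge1}T_jf\|_2\lesssim\|f\|_2$.
\end{prop}

\begin{proof}
Let $V=\nabla_x\varphi/(i|\nabla_x\varphi|^2)$. By \eqref{euler} and the definition of $\Phi^2$, for all $\alpha$ and $\beta$,
\[
|\partial_\xi^\alpha\partial_x^\beta\nabla_x\varphi|\lesssim|\xi|^{1-|\alpha|},\qquad|\partial_\xi^\alpha\partial_x^\beta V|\lesssim|\xi|^{-1-|\alpha|}.
\]
The identity $\dv_x(e^{i\varphi}a_jV)=e^{i\varphi}(a_j+\dv_x(a_jV))$ shows that
\[
T_jf=\dv S_jf-R_jf,
\]
where $S_j$ and $R_j$ have phase $\varphi$ and amplitudes $a_jV$ and $\dv_x(a_jV)$. Likewise $\nabla T_j$ has amplitude $ia_j\nabla_x\varphi+\nabla_xa_j$. These three amplitudes satisfy the hypotheses of Proposition \ref{L2smooth}, with orders $m-1$, $m-1+\delta$ and $m+1$ respectively.

Let $\epsilon_j$ be the $L^2$ norm of $\widehat f$ on $\supp\psi_j$, so that $\sum\epsilon_j^2\lesssim\|f\|_2^2$. All our operators depend only on this part of $\widehat f$. Hence
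\begin{gather*}
\|T_jf\|_2\lesssim\epsilon_j,\qquad\|\nabla T_jf\|_2\lesssim2^j\epsilon_j,\\
\|S_jf\|_2\lesssim2^{-j}\epsilon_j,\qquad\|R_jf\|_2\lesssim2^{-j(1-\delta)}\epsilon_j .
\end{gather*}
As $T_jf\in H^1$ and $S_kf,\dv S_kf\in L^2$, we may integrate by parts. For $j\le k$ we obtain
\[
|\langle T_jf,T_kf\rangle|\le|\langle\nabla T_jf,S_kf\rangle|+|\langle T_jf,R_kf\rangle|\lesssim2^{-(1-\delta)(k-j)}\epsilon_j\epsilon_k .
\]
Since $\delta<1$, the sum over $j$ and $k$ is $O(\sum\epsilon_j^2)$.
\end{proof}

\subsection{$L^\infty$ boundedness}

\begin{prop}\label{Linf}
If $a\in L^\infty S^m_\varrho$, then $\|T_j\|_{\infty\to\infty}\lesssim2^{j(m+\frac n2(1-\varrho)+\frac{n-1}2)}$.
\end{prop}

\begin{proof}
Fix $x$. Since $e^{i\varphi}a_j=\big(e^{i\varphi}\widetilde\psi(2^{-j}\xi)\big)\,a_j$, the function $K_j(x,\cdot)$ is the convolution of the kernel of $U_j$ at $x$ with
\[
k(y)=(2\pi)^{-n}\int e^{-iy\cdot\xi}a_j(x,\xi)\dd\xi.
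\]
By Proposition \ref{L1}, the first factor has $L^1$ norm $O(2^{j(n-1)/2})$. For the second, Cauchy--Schwarz, Plancherel and \eqref{aj} give
\[
\|k\|_1\lesssim t^{-n/2}\big\|(1+t|y|)^nk\big\|_2\lesssim t^{-n/2}\sum_{|\alpha|\le n}t^{|\alpha|}\|\partial_\xi^\alpha a_j(x,\cdot)\|_2\lesssim t^{-n/2}2^{j(m+n/2)}.\qedhere
\]
\end{proof}

\subsection{$L^p$ boundedness}

\begin{proof}[Proof of Theorems A and B]
Proposition \ref{low} handles $T_0$. In the case of Theorem B, put $\lambda=n(\varrho-1)$. In both theorems we have $\|T_j\|_{p\to p}\lesssim2^{j(m-m_p)}$ for $p=1,2,\infty$, where
\[
m_1=n(\varrho-1)-\tfrac{n-1}2,\qquad m_2=\tfrac\lambda2,\qquad m_\infty=\tfrac n2(\varrho-1)-\tfrac{n-1}2 .
\]
For $p=1$ and $p=\infty$ these are Propositions \ref{L1} and \ref{Linf}. For $p=2$, use Proposition \ref{L2rough} in Theorem B. In Theorem A, use Proposition \ref{L2smooth} with $\varrho$ replaced by $\min(\varrho,\delta)$; this enlarges the symbol class and leaves $\lambda$ unchanged.

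By the Riesz--Thorin theorem the same bound holds for every $p$, with
\[
m_p=\begin{cases}(\frac2p-1)m_1+(2-\frac2p)m_2,&1\le p\le2,\\[2pt](1-\frac2p)m_\infty+\frac2pm_2,&2\le p\le\infty.\end{cases}
\]
These are exactly the thresholds in A(a), A(b) and B, and for $m<m_p$ the series $\sum\|T_j\|_{p\to p}$ converges. Finally, A(c) is Proposition \ref{L2end}, again with $\varrho$ replaced by $\min(\varrho,\delta)$.
\end{proof}

\section{Global and local weighted $L^p$ boundedness}

\subsection{Tools in proving weighted boundedness}
We use two classical facts \cite[Chapter V]{St}. For $1<p<\infty$ and $w\in A_p$, the operator $M$ is bounded on $L^p_w$. Moreover $w\in A_{p/q}$ for some $q\in(1,p)$, so that $M_q$ is bounded on $L^p_w$ for this $q$.

\begin{lem}\label{curved}
Let $a\in L^\infty S^m_\varrho$ with $m\in\R$, and let $\varphi$ satisfy condition {\rm(b)} of Theorem {\rm D}. For $j\ge1$ and every $N$,
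\[
|K_j(x,y)|\lesssim2^{j(m+n-\frac{n-1}2\varrho)}(1+|x-y|)^{-N}.
\]
\end{lem}

\begin{proof}
Put $\gamma(\omega)=\nabla_\xi\varphi(x,\omega)$. Since $\gamma-x$ is bounded, we have $1+|x-y|\lesssim1+t^{1/2}|\gamma(\omega)-y|$. By Lemma \ref{kernel}, with $N+n$ in place of $N$, it suffices to show that
\begin{equation}\label{sphere}
\int_{\Sph}(1+t^{1/2}|\gamma(\omega)-y|)^{-n}\dd\omega\lesssim t^{-(n-1)/2}.
\end{equation}
This is trivial for $n=1$, so let $n\ge2$. The restriction of $\partial^2_{\xi\xi}\varphi(x,\omega)$ to $\omega^\perp$ has a uniformly bounded inverse, and the third derivatives of $\varphi$ in $\xi$ are bounded near the sphere. By Taylor's formula there is an $\varepsilon>0$, independent of $x$, such that $|\gamma(\omega)-\gamma(\omega')|\gtrsim|\omega-\omega'|$ for unit vectors with $|\omega-\omega'|\le\varepsilon$.

Cover the sphere by a fixed finite number of closed caps of diameter at most $\varepsilon$. In a given cap, let $\omega_0$ minimise $|\gamma-y|$. Then on that cap
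\[
2|\gamma(\omega)-y|\ge|\gamma(\omega)-\gamma(\omega_0)|\gtrsim|\omega-\omega_0|,
\]
and \eqref{sphere} follows.
\end{proof}

\subsection{A counterexample above the critical order}
The following is a dyadic version of an example in \cite{DS}.

\begin{cex}\label{cex2}
Let $T$ have phase $x\cdot\xi+|\xi|$ and amplitude $\chi(x)(1+|\xi|^2)^{m/2}$. Take $\widehat{f_j}=e^{-i|\xi|}\psi_j$, and $w=|x|^{-s}$ with $0<s<n$, which belongs to every $A_p$. For $|x|\le2^{-j-1}$ we have $\operatorname{Re}Tf_j(x)\gtrsim2^{j(m+n)}$. Hence
\[
\|Tf_j\|_{L^p_w}^p\gtrsim2^{j(p(m+n)+s-n)}.
\]
On the other hand, $f_j(x)$ is the kernel $K_j(x,0)$ for the phase $x\cdot\xi-|\xi|$ and the amplitude $1$. Lemma \ref{curved} gives $\|f_j\|_\infty\lesssim2^{j(n+1)/2}$, Proposition \ref{L1} gives $\|f_j\|_1\lesssim2^{j(n-1)/2}$, and Lemma \ref{kernel} gives $|f_j(x)|\lesssim1$ for $|x|\le\frac12$. Therefore
\[
\|f_j\|_{L^p_w}^p\lesssim1+\|f_j\|_\infty^{p-1}\|f_j\|_1\lesssim2^{j(p\frac{n+1}2-1)}.
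\]
If $T$ is bounded on all these spaces, then $p(m+n)+s-n\le p\frac{n+1}2-1$. Letting $s\to n$ and $p\to1$ gives $m\le-\frac{n+1}2$.
\end{cex}

\subsection{Endpoint weighted boundedness}

\begin{proof}[Proof of Theorem D]
We estimate $Tf(x)$ for fixed $x$. In case (a), $Tf$ vanishes outside a compact set, and on that set the bounds in (b) hold by compactness. So we may assume (b). Since $M_qf$ increases with $q$, we may also assume $1<q<2$.

Lemma \ref{lowkernel} with $\kappa(x)=x$ gives $|T_0f|\lesssim Mf$. Let $j\ge1$. We have $m=-n+\frac{n-1}2\varrho$, so that $2m+n\le-1$. Lemma \ref{curved} and Plancherel's theorem give
\[
|K_j(x,y)|\lesssim(1+|x-y|)^{-N},\qquad\int|K_j(x,y)|^2\dd y\lesssim2^{j(2m+n)}\le2^{-j}.
\]
As $q'>2$ and $N$ is arbitrary, it follows that
\[
\int|K_j(x,y)|^{q'}(1+|x-y|)^{(n+1)q'/q}\dd y\lesssim\int|K_j(x,y)|^2\dd y\lesssim2^{-j}.
\]
By H\"older's inequality,
\[
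|T_jf(x)|\lesssim2^{-j/q'}\Big(\int\frac{|f(y)|^q}{(1+|x-y|)^{n+1}}\dd y\Big)^{1/q}\lesssim2^{-j/q'}M_qf(x).
\]
Summing in $j$ gives $|Tf|\lesssim M_qf$. The weighted estimate follows on choosing $q\in(1,p)$ with $w\in A_{p/q}$. Sharpness for $\varrho=1$ is Counterexample \ref{cex2}.
\end{proof}

\end{document}
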